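# A short proof of the Li–Wang parabolic frequency theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that on a compact manifold of nonnegative sectional curvature, the parabolic frequency of a solution of the heat equation, multiplied by $e^{\sqrt t}$, is increasing for a short time that depends on the solution. We prove this using only Taylor's formula, one application of the maximum principle, and the Cauchy–Schwarz inequality. No heat kernel bound or previously known estimate for positive solutions is used. The proof gives an explicit time interval independent of the solution, and a monotonicity formula valid for all time.

## 1. Introduction

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, with nonnegative sectional curvature. Put
$$
d=\operatorname{diam}M,\qquad L=\max_M|\nabla \operatorname{Ric}|,\qquad a=3Ld .
$$
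Let $u$ solve $u_t=\Delta u$ with nonconstant initial value $u_0\in W^{1,2}(M)$. Let $H$ be a positive solution of the heat equation on $M\times(0,T]$. The main example is the heat kernel with pole at a point $o\in M$. For $0<t\le T$ define
$$
Z(t)=\int_M u^2(x,T-t)\,H(x,t)\,d\mu,\qquad
D(t)=\int_M |\nabla u|^2(x,T-t)\,H(x,t)\,d\mu .
$$
The *parabolic frequency* is $I(t)=tD(t)/Z(t)$. By $I(0)$ we mean its limit as $t\downarrow0$, which will be shown to exist.

### Previous results

Poon [Po] and Ni [Ni] proved that $I$ is nondecreasing if, in addition, $\nabla\operatorname{Ric}=0$. They used Hamilton's matrix Harnack inequality $\nabla^2\log H\ge-\frac1{2t}g$, which holds under that assumption [Ha]. Li and Wang removed the assumption at the cost of a correction factor.

**Theorem (Li–Wang [LW, Theorems 1.1 and 3.1]).** *Let $H$ be the heat kernel and let $u_0\in C^2(M)$ be nonconstant. There is $T>0$, depending on $M$ and on an upper bound for $\|u_0\|_{C^2}/\|\nabla u_0\|_{L^2}$, such that $e^{\sqrt t}I(t)$ is increasing on $[0,T]$.*

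Their proof, the only one I know in the literature, has four steps.

1. Hamilton's gradient and Laplacian estimates, the tensor maximum principle and a Gaussian lower bound for $H$ give, for small $t$,
$$\nabla^2\log H+\frac{g}{2t}\ge-\varepsilon\Big(C+\frac{\operatorname{dist}^2(x,o)}{4t}\Big)g .$$
2. A second frequency function, for the vector field $\nabla u$, gives a lower bound for $D(t)$.
3. This lower bound and a Gaussian upper bound for $H$ control the error caused by the term $\operatorname{dist}^2(x,o)/t$.
4. Poon's computation finishes the proof.

Later, Li and Zhang [LZ, Theorem 1.4] and Qin and Zhang [QZ, Theorem 2] proved estimates of the form $\nabla^2\log H\ge-\frac{c}{t}g$ on bounded time intervals, on arbitrary closed manifolds. The constant in [QZ] does not involve $\nabla\operatorname{Ric}$. As stated, these estimates do not give the leading coefficient $c=\frac12$ that the Li–Wang theorem requires. Colding and Minicozzi [CM] proved a frequency monotonicity with no curvature assumption, but for a different frequency, whose weight does not depend on time.

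### What is new

**Theorem 1.** *Every positive solution $H$ of the heat equation on $M\times(0,T]$ satisfies*
$$
\nabla^2\log H\ \ge\ -\frac12\Big(\frac1t+a\Big)g .
$$

**Theorem 2.** *Let $T>0$, and let $u$ and $H$ be as in the definition of $I$.*

1. *The function $e^{at}I(t)$ is nondecreasing on $[0,T]$.*
2. *If $4a^2T\le1$, then $e^{\sqrt t}I(t)$ is strictly increasing on $[0,T]$.*

Part 2 contains the Li–Wang theorem, and it allows every $T\le(6Ld)^{-2}$, whatever $u_0$ is. When $L=0$, Theorem 1 and part 1 of Theorem 2 are the compact cases of the theorems of Hamilton and of Poon and Ni.

The simplification comes from one observation. The only unfavourable term in Hamilton's evolution equation for $\nabla^2\log H$ has size at most $3L|\nabla\log H|$. One can bound this gradient by combining Hamilton's gradient estimate with heat kernel bounds, as is done in [QZ], but this is unnecessary. At the time when the maximum principle is applied, we already have a lower Hessian bound on all of $M$. On a closed manifold, such a bound controls the gradient linearly (Lemma 3), so the argument closes without outside input.

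This removes all the auxiliary estimates from step 1. The resulting error term is a constant, so steps 2 and 3 disappear.

The other ingredients are known, and we prove them for completeness. The evolution equation (3) and the use of the maximum principle are due to Hamilton [Ha]. The quantity we maximize also appears in [QZ]. Lemma 3 is a form of the familiar fact that semiconvex functions are locally Lipschitz. Section 3 is the computation of Poon [Po] and Ni [Ni].

## 2. Proof of Theorem 1

**Lemma 3.** *If $f\in C^2(M)$ and $\nabla^2f\ge-\lambda g$ on $M$, with $\lambda>0$, then $|\nabla f|\le\lambda d$.*

*Proof.* Taylor's formula along a geodesic gives, for all $x\in M$ and $v\in T_xM$,
$$
f(\exp_xv)\ \ge\ f(x)+\langle\nabla f(x),v\rangle-\tfrac\lambda2|v|^2 .
$$
First let $x$ be a maximum point of $f$, and choose $|v|\le d$ so that $\exp_xv$ is a minimum point. This gives $\max f-\min f\le\lambda d^2/2$. Next let $x$ be arbitrary and take $v=\nabla f(x)/\lambda$. This gives $|\nabla f(x)|^2/(2\lambda)\le\max f-\min f$. The two inequalities prove the lemma. ∎

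### Hamilton's evolution equation

Let $f=\log H$, so that $\partial_tf=\Delta f+|\nabla f|^2$. We write $f_i$ and $f_{ij}$ for the components of $\nabla f$ and $\nabla^2f$ in an orthonormal frame, and we sum over repeated letter indices. Our sign convention is that $R_{1212}$ is a sectional curvature, and $R_{ij}=R_{ikjk}$.

The Ricci identity and the contracted second Bianchi identity read
$$
\nabla_if_{jk}=\nabla_kf_{ij}+R_{ikjl}f_l,\qquad
\nabla_kR_{ikjl}=\nabla_lR_{ij}-\nabla_jR_{il}.
$$
The first gives
$$
\nabla_i\nabla_j|\nabla f|^2=2f_{ik}f_{jk}+2f_k\nabla_kf_{ij}+2R_{ikjl}f_kf_l. \tag{1}
$$
Tracing it, and then commuting $\nabla_i$ with $\nabla_k$, gives
$$
\begin{aligned}
\nabla_i\nabla_j\Delta f&=\nabla_i(\nabla_kf_{jk}-R_{jl}f_l)\\
&=\nabla_k(\nabla_kf_{ij}+R_{ikjl}f_l)+R_{ikjl}f_{kl}-R_{il}f_{jl}-\nabla_i(R_{jl}f_l).
\end{aligned}\tag{2}
$$
Adding (1) and (2) and using the Bianchi identity, we obtain
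$$
\begin{aligned}
\partial_tf_{ij}={}&\Delta f_{ij}+2f_k\nabla_kf_{ij}+2f_{ik}f_{jk}\\
&+2R_{ikjl}f_kf_l+2R_{ikjl}f_{kl}-R_{il}f_{jl}-R_{jl}f_{il}\\
&+(\nabla_lR_{ij}-\nabla_iR_{jl}-\nabla_jR_{il})f_l .
\end{aligned}\tag{3}
$$

### The maximum principle

We may assume that $H$ is smooth and positive on $M\times[0,T]$. The general case follows by applying this case to $H(\cdot,t+\varepsilon)$ on $[0,T-\varepsilon]$ and letting $\varepsilon\to0$.

Let $Q$ be the maximum of $-t\,\nabla^2f(v,v)$ over all unit vectors $v\in TM$ and all $t\in[0,T]$. We claim that
$$
Q\le\tfrac12(1+aT).
$$
This gives the theorem at time $T$. Since $T$ can be replaced by any earlier time, it proves the theorem.

We may suppose $Q>0$. Then the maximum is attained at some $v\in T_{x_0}M$ and some $t_0>0$. Put $\lambda=Q/t_0$. By maximality, $\nabla^2f(\cdot,t_0)\ge-\lambda g$ **on all of $M$**. Lemma 3 therefore gives
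$$
|\nabla f|(x_0,t_0)\le\lambda d. \tag{4}
$$

The vector $v$ is an eigenvector for the least eigenvalue of $\nabla^2f(x_0,t_0)$. Complete $e_1=v$ to an orthonormal eigenbasis, so that $f_{11}=-\lambda\le f_{kk}$ for each $k$.

Transport $v$ in parallel along the geodesics issuing from $x_0$. Along each of them, $\nabla^2f(v,v)$ has a minimum at $x_0$ at time $t_0$. Also $\partial_t(-tf_{11})\ge0$ at $(x_0,t_0)$, because $t_0>0$. Thus, at $(x_0,t_0)$,
$$
\nabla_kf_{11}=0,\qquad \Delta f_{11}\ge0,\qquad \partial_tf_{11}\le\lambda/t_0 .
$$

Now take $i=j=1$ in (3), and consider the three lines of the right side.

- The first line is at least $2\lambda^2$.
- The second line equals $2R_{1k1l}f_kf_l+2\sum_kR_{1k1k}(f_{kk}-f_{11})$. It is nonnegative because the sectional curvature is nonnegative.
- The third line is at least $-3L|\nabla f|$, which is at least $-a\lambda$ by (4).

Hence $\lambda/t_0\ge2\lambda^2-a\lambda$. Therefore
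$$Q=t_0\lambda\le\tfrac12(1+at_0)\le\tfrac12(1+aT).\qquad∎$$

## 3. Proof of Theorem 2

Expand $u_0$ in eigenfunctions of $\Delta$. The heat flow multiplies each coefficient by a nonzero number, so $u(\cdot,s)$ is nonconstant for every $s\ge0$. The expansion also shows that $u(\cdot,s)\to u_0$ in $W^{1,2}$ as $s\to0$. Hence $Z$ and $D$ are positive and continuous on $(0,T]$. They are smooth on $(0,T)$, where we now work.

Put
$$
w(x,t)=u(x,T-t),\qquad f=\log H,\qquad d\nu=H\,d\mu,\qquad \mathcal Lw=\Delta w+\langle\nabla f,\nabla w\rangle .
$$
We have $H\mathcal Lw=\operatorname{div}(H\nabla w)$ and $\partial_tH=\operatorname{div}(H\nabla f)$. So for every smooth $\varphi(x,t)$, integration by parts gives
$$
\int\varphi\,\mathcal Lw\,d\nu=-\int\langle\nabla\varphi,\nabla w\rangle\,d\nu,
\qquad
\frac{d}{dt}\int\varphi\,d\nu=\int(\partial_t-\nabla_{\nabla f})\varphi\,d\nu. \tag{5}
$$
Since $\partial_tw=-\Delta w$, we have $(\partial_t-\nabla_{\nabla f})w=-\mathcal Lw$ and
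$$
\begin{aligned}
(\partial_t-\nabla_{\nabla f})|\nabla w|^2
&=-2\langle\nabla\Delta w,\nabla w\rangle-2\nabla^2w(\nabla f,\nabla w)\\
&=-2\langle\nabla\mathcal Lw,\nabla w\rangle+2\nabla^2f(\nabla w,\nabla w).
\end{aligned}
$$
Therefore (5) yields
$$
Z'=-2\int w\,\mathcal Lw\,d\nu=2D,\qquad
D'=2\int(\mathcal Lw)^2\,d\nu+2\int\nabla^2f(\nabla w,\nabla w)\,d\nu .
$$
By Cauchy–Schwarz, $D^2=\big(\int w\,\mathcal Lw\,d\nu\big)^2\le Z\int(\mathcal Lw)^2d\nu$. Together with Theorem 1, this gives
$$
\frac{D'}{D}\ \ge\ \frac{2D}{Z}-\frac1t-a\ =\ \frac{Z'}{Z}-\frac1t-a .
$$
This says that $\big(\log(e^{at}\,tD/Z)\big)'\ge0$. So $e^{at}I(t)$ is positive and nondecreasing on $(0,T]$. In particular the limit $I(0)\ge0$ exists, and part 1 follows.

For part 2, write
$$
e^{\sqrt t}I(t)=e^{\sqrt t-at}\cdot e^{at}I(t).
$$
If $4a^2T\le1$, then $(\sqrt t-at)'=\frac1{2\sqrt t}-a>0$ on $(0,T)$. So the first factor is positive and strictly increasing on $[0,T]$. The second factor is nondecreasing, and positive for $t>0$. The product is therefore strictly increasing on $[0,T]$. ∎

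## 4. Two remarks

Neither remark is needed for the proofs above.

**Vanishing order.** Part 1 of Theorem 2 gives $(\log Z)'=2I/t\le N/t$, where $N=2e^{aT}I(T)$. Hence
$$Z(t)\ge Z(T)\,(t/T)^N\qquad(0<t\le T).$$
This is the type of bound from which [LW] derive unique continuation. It now holds with no restriction on $T$.

**The error in Theorem 1 has the optimal order as $t\to0$.** In general, the constant $a$ cannot be replaced by a function $\varepsilon(t)$ tending to $0$.

To see this, take a smooth convex capped cylinder. Its metric is $dr^2+\phi(r)^2d\theta^2$ for $0\le r\le\ell$, where $\phi$ is concave and is constant on some interval $J$. Let $H$ be the heat kernel with pole at $r=0$. The classical small-time asymptotics away from the cut locus ([Mo]; see also [Hs, §5.1]) state in this case that
$$
\lim_{t\to0}\,4\pi t\,e^{r^2/4t}H=\sqrt{r/\phi(r)}\qquad(0<r<\ell).
$$
If Theorem 1 held with $\varepsilon(t)$ in place of $a$, then $\log(4\pi tH)+\frac{r^2}{4t}+\frac{\varepsilon(t)r^2}{4}$ would be convex along each meridian. Its pointwise limit $\frac12\log(r/\phi(r))$ would then be convex. But this limit is strictly concave on $J$.
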